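# An exact threshold for the dynamical heterogeneities of Ising spin glasses at fixed temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dynamical heterogeneities of the Edwards-Anderson spin glass with Gaussian couplings after a direct quench, in any dimension $D\ge2$ and at any positive temperature. Simulations indicate that their size stays finite at long waiting times if the time correlation $C$ exceeds the order parameter $q_{\rm EA}$, and diverges otherwise. We prove such a dichotomy without any assumption on the nature of the spin-glass phase. The stationary part of $C$ exists and decreases to the static $q_{\rm EA}$. For $C>q_{\rm EA}$ the four-point structure factor is bounded and the coarse-grained correlation obeys a Gaussian tail bound. For $C\le q_{\rm EA}$ every value in $[-q_{\rm EA},q_{\rm EA}]$ occurs at no more than a surface cost. The correlation volume, defined through exponential moments, is then infinite whenever $q_{\rm EA}>0$. Finally, for widely separated times, we identify the two-time, two-site correlation function with a static correlator and bound its decay exponent by the replicon exponent.

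## 1 Introduction

A spin glass quenched below its critical temperature ages. The correlation $C(t,t_{\rm w})$ between its configurations at times $t_{\rm w}$ and $t+t_{\rm w}$ first falls towards a plateau, and leaves it on a time scale that grows with $t_{\rm w}$. This relaxation is spatially heterogeneous [1,2]. The heterogeneities have a correlation length $\zeta(t,t_{\rm w})$, to be distinguished from the coherence length $\xi(t_{\rm w})$ of the glassy domains.

Belletti et al. [3] followed the three-dimensional model with $J=\pm1$ over eleven decades in time. They found that $\zeta$ saturates when $C$ is large and grows like $\xi$ when $C$ is small. They bracketed the plateau height by extrapolation, obtaining $0.474\le q_{\rm EA}\le0.637$ at $T=0.7$. The Janus Collaboration later argued that the crossover becomes a phase transition at $C=q_{\rm EA}=0.52(3)$ [4]. That conclusion rests on equilibrium finite-size scaling and on an empirical correspondence between statics and dynamics.

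Analytical results in finite dimension are fewer. Statics and response functions have been related under a stochastic stability hypothesis [5]. There are lower bounds on four-point susceptibilities [6], and rigorous inequalities between equilibrium relaxation times and point-to-set lengths [7]. The pure states visited after a quench have been studied in [8,9]. We know of no proof that the stationary sector has a finite four-point susceptibility inside the spin-glass phase, or that its boundary is the static $q_{\rm EA}$. The finite speed of propagation is not enough, because the configuration at time $t_{\rm w}$ develops correlations of unbounded range.

In this work we prove both statements for Gaussian couplings, and we determine the nature of the fluctuations on the other side of the threshold. The results hold whether the equilibrium phase is described by droplets or by replica symmetry breaking.

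We combine two existing ideas. The first is that Gaussian disorder, conditioned on a Gibbs sample, is strongly log-concave. This has been used for mean-field models in [10]; see [11] for a related convexity property. The second is Holley's free-energy method [12]. We prove the versions that we need.

Sect. 2 defines the model and states the results. Sect. 3 collects the estimates on which they rest. Sects. 4 and 5 treat the stationary and aging sectors. Sect. 6 compares the correlation and coherence lengths. Our conclusions, and the questions left open, are in Sect. 7.

## 2 Model, correlation functions, time sectors

### 2.1 Model

Spins $\sigma_x=\pm1$ occupy a periodic lattice of even side $L$, with $N=L^D$ sites. The Hamiltonian is
$$\mathcal H=-\sum_{\langle x,y\rangle}J_{xy}\sigma_x\sigma_y ,$$
with independent standard Gaussian couplings. We write $\pi_J$ for the Gibbs measure at $\beta=1/T\in(0,\infty)$. An overline denotes the disorder average, and $\mathbb E$ the average over disorder and thermal histories.

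The initial configuration is uniformly random. One time step is a checkerboard heat-bath sweep: first all even sites are updated, then all odd ones. An update sets $\sigma_x=s$ with probability
$$\frac{e^{\beta sh_x}}{2\cosh\beta h_x},\qquad h_x=\sum_yJ_{xy}\sigma_y .$$
The two half-sweeps act on $L^2(\pi_J)$ as orthogonal projections $P_{\rm e}$ and $P_{\rm o}$.

We shall use three elementary properties.

- After $t$ sweeps, a spin depends only on the couplings, initial spins and random numbers within sup-distance $2t$.
- Disorder-averaged laws are invariant under the $N/2$ translations that preserve parity, which we call even translations.
- Statics and dynamics are covariant under the gauge transformations $\sigma_x\to\epsilon_x\sigma_x$, $J_{xy}\to\epsilon_x\epsilon_yJ_{xy}$, with $\epsilon_x=\pm1$.

### 2.2 Observables

Following [3], let $c_x=\sigma_x(t_{\rm w})\sigma_x(t+t_{\rm w})$ and
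$$C(t,t_{\rm w})=\frac1N\sum_x\mathbb E\,c_x,\qquad C_{2+2}(r,t,t_{\rm w})=\frac1N\sum_x\mathbb E\,c_xc_{x+r}-C^2 .$$
Let $\Gamma^{t_{\rm w}}_{xy}(J)$ be the thermal average of $\sigma_x(t_{\rm w})\sigma_y(t_{\rm w})$. The two-replica correlation function, whose decay defines $\xi$, is
$$C_4(r,t_{\rm w})=\frac1N\sum_x\overline{\big(\Gamma^{t_{\rm w}}_{x,x+r}\big)^2}.$$
The coarse-grained correlation $c_\ell$ is the average of $c_x$ over a cube $\Lambda$ of even side $\ell$.

We need two static objects.

1. Let $m$ be the equilibrium mean of $\sigma_0$ given all spins outside $\{-R,\dots,R\}^D$, and set $q_R=\lim_{L\to\infty}\overline{\pi_J(m^2)}$. This limit exists by Lemma 2 below, and it is nonincreasing in $R$ by Jensen's inequality. The order parameter is
$$q_{\rm EA}=\lim_{R\to\infty}q_R ,$$
the mean self-overlap of the pure states.
2. Let $\pi_J^\Lambda$ be the Gibbs measure of $\Lambda$ with free boundaries. We write $P_\ell$ for the disorder-averaged law of the overlap field $\sigma_x\sigma'_x$ of two independent samples from $\pi_J^\Lambda$, and $q$ for its spatial average.

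Consider any sequence of triples $(L,t_{\rm w},t)$ with $L\to\infty$ and $t_{\rm w}\to\infty$, along which the law of $c$ converges in every finite window. We call the limit $\mathbb P$ a *long-time limit*, and write $C$ for the limit of $C(t,t_{\rm w})$. By compactness, every sequence has such a subsequence. The relative rates are arbitrary, so the physical order, with $L\to\infty$ first, is included.

The size of the heterogeneities can be read from the scale at which coarse-grained fluctuations become Gaussian [2,3]. Accordingly, we define the *correlation volume*
$$\mathcal V=\sup_{\phi}\frac{2}{|\phi|^2}\ln\mathbb E\exp\Big[\sum_x\phi_x(c_x-\mathbb Ec_x)\Big].\tag{1}$$
Here $\phi$ ranges over nonzero real fields of finite support, and $|\phi|$ is the Euclidean norm. For small $\phi$ the expression under the supremum becomes the usual four-point susceptibility. Expanding in $\phi$, and using Chernoff's bound, we have
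$$\operatorname{Var}\Big(\sum_x\phi_xc_x\Big)\le\mathcal V|\phi|^2,\qquad \mathbb P(|c_\ell-C|\ge u)\le2e^{-u^2\ell^D/2\mathcal V}.\tag{2}$$

### 2.3 Results

Set
$$V(t)=(8t+1)^D(1+4D\beta^2t),\qquad A=2D(8\beta^2+\ln2).$$

**Theorem 1.** *Let $D\ge2$ and $T>0$.*

*(a) For fixed $t$, the law of $c$ converges as $L,t_{\rm w}\to\infty$ to a translation-invariant law $Q_t$, the thermodynamic limit of its equilibrium law. The mean $C_\infty(t)$ of $Q_t$ decreases strictly to $q_{\rm EA}$ as $t\to\infty$.*

*(b) Every long-time limit with $C>q_{\rm EA}$ is one of the $Q_t$, and has $\mathcal V\le V(t)$. In particular, the Fourier transform of its $C_{2+2}$ is a function with values in $[0,V(t)]$.*

*(c) Every long-time limit with $C\le q_{\rm EA}$ satisfies*
$$e^{-A\ell^{D-1}}P_\ell(E)\le\mathbb P(E)\le e^{A\ell^{D-1}}P_\ell(E)\tag{3}$$
*for all events $E$ concerning the field in $\Lambda$. For each $\varepsilon\in(0,1]$ there is $\kappa>0$ such that, for all large $\ell$,*
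$$\mathbb P(|c_\ell|> q_{\rm EA}+\varepsilon)\le e^{-\kappa\ell^D},\tag{4}$$
$$\mathbb P(|c_\ell-u|\le\varepsilon)\ge e^{-5A\ell^{D-1}}\quad\text{for all }|u|\le q_{\rm EA}.\tag{5}$$

*(d) If $q_{\rm EA}>0$, then $\mathcal V<\infty$ if and only if $C>q_{\rm EA}$. Moreover, the correlation volume of $Q_t$ tends to infinity as $t\to\infty$.*

The second result concerns $t\gg t_{\rm w}$. By Lemma 2, the joint equilibrium law of $(J,\sigma)$ has a thermodynamic limit $\rho$. Its conditional law given $J$ is the metastate-averaged state [9,13]. Put
$$\Gamma^*_{xy}(J)=\rho(\sigma_x\sigma_y\,|\,J),\qquad C_4^*(r)=\overline{(\Gamma^*_{0r})^2}.$$

**Theorem 2.** *For fixed $t_{\rm w}$, the function $C_{2+2}(r,t,t_{\rm w})$ has a limit $C_{2+2}(r,\infty,t_{\rm w})$ as $L,t\to\infty$. With $C_4$ evaluated at $L=\infty$,*
$$|C_{2+2}(r,\infty,t_{\rm w})|\le\sqrt{C_4(r,t_{\rm w})\,C_4^*(r)},\tag{6}$$
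$$\lim_{t_{\rm w}\to\infty}C_{2+2}(r,\infty,t_{\rm w})=C_4^*(r)\le\liminf_{t_{\rm w}\to\infty}C_4(r,t_{\rm w}).\tag{7}$$

## 3 Estimates for gauge-invariant observables

We write $H(\mu|\pi)$ for the relative entropy. We use its chain rule, its convexity, its monotonicity under Markov kernels, Pinsker's inequality, and
$$\mu(F)\le H(\mu|\pi)+\ln\pi(e^F).\tag{8}$$

### 3.1 The couplings seen from a spin configuration

Draw $J$, then an equilibrium configuration $\sigma$, and set $K_{xy}=J_{xy}\sigma_x\sigma_y$. Let $\nu_L$ be the law of $K$ on the periodic lattice, and $\nu_\Lambda$ its law on a free cube.

**Lemma 1.** *The configuration $\sigma$ is uniform and independent of $K$. For $\nu'=\nu_L$ or $\nu_\Lambda$, and every Lipschitz function $F$,*
$$\ln\nu'(e^F)\le\nu'(F)+\tfrac12\operatorname{Lip}(F)^2.\tag{9}$$

*Proof.* The partition function $Z$ and the Gaussian density are gauge invariant. Hence the density of $(K,\sigma)$ is proportional to $e^{-W(K)}$, where
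$$W(K)=\tfrac12|K|^2-\beta\sum_eK_e+\ln Z(K).$$
This does not depend on $\sigma$. Since $\ln Z$ is convex, the Hessian of $W$ is at least the identity. The Bakry–Émery criterion and Herbst's argument [14, Ch. 5] state that every probability density $e^{-W}$ with this property satisfies (9). ∎

### 3.2 The thermodynamic limit

Let $\Lambda$ have side $\ell\le L-2$. Let $S$ be the sum of $|J_e|$ over the $2D\ell^{D-1}$ links that join $\Lambda$ to its complement. For any spins outside $\Lambda$,
$$e^{-2\beta S}\pi_J^\Lambda(\sigma_\Lambda)\le\pi_J(\sigma_\Lambda|\sigma_{\Lambda^c})\le e^{2\beta S}\pi_J^\Lambda(\sigma_\Lambda).\tag{10}$$
The variable $S$ is independent of the couplings inside $\Lambda$. Since $\overline{e^{a|J_e|}}\le2e^{a^2/2}$, Jensen's inequality gives
$$\overline{e^{4\beta S}}\le e^{A\ell^{D-1}},\qquad\overline{e^{-4\beta S}}\ge e^{-A\ell^{D-1}}.\tag{11}$$

**Lemma 2.** *For a Lipschitz function $F$ of the $K_e$ inside $\Lambda$,*
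$$|\nu_L(F)-\nu_\Lambda(F)|\le\operatorname{Lip}(F)\sqrt{2A\ell^{D-1}}.\tag{12}$$
*Consequently $\nu_L$ converges weakly to a translation-invariant law $\nu$.*

*Proof.* By (10) and (11), the marginal of $\nu_L$ in $\Lambda$ is at most $e^{A\ell^{D-1}}\nu_\Lambda$. Jensen's inequality and (9) give, for every real $h$,
$$h\,\nu_L(F)\le A\ell^{D-1}+h\,\nu_\Lambda(F)+\tfrac12h^2\operatorname{Lip}(F)^2.$$
Optimizing over $h$ proves (12).

Let $f$ be a bounded Lipschitz function of $k$ links. Let $F$ be the sum of its $n_\ell\sim\ell^D$ translates that fit inside $\Lambda$. Each link enters at most $k$ translates, so $\operatorname{Lip}(F)^2\le k\ell^D\operatorname{Lip}(f)^2$. Also $\nu_L(F)=n_\ell\,\nu_L(f)$. By (12), the values of $\nu_L(f)$ for any two $L\ge\ell+2$ differ by $O(\ell^{-1/2})$, so they converge. Tightness follows from $|K_e|=|J_e|$. ∎

The law $\rho$ of Sect. 2.3 is obtained by drawing $K$ from $\nu$, drawing independent uniform spins, and setting $J_{xy}=K_{xy}\sigma_x\sigma_y$.

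### 3.3 Adding the thermal noise

Draw $K$ from $\nu_L$ and run $s$ sweeps with couplings $K$. The start is either the all-plus configuration or an independent uniform one. Call the result $\eta$, and its law $Q$.

**Lemma 3.** *Let $g$ be a function of $\eta$ in a cube of any side $\ell\ge1$, with $|g|\le1$, and let $g_x$ be its translates. Then*
$$\ln Q\Big(e^{\sum_x\phi_x[g_x-Q(g_x)]}\Big)\le\tfrac12V_\ell(s)|\phi|^2,\qquad V_\ell(s)=(2\ell+8s-1)^D(1+4D\beta^2s).\tag{13}$$
*If $P$ is invariant under even translations and $H(P|Q)\le N\delta$, then*
$$|P(g)-Q(g)|\le2\sqrt{V_\ell(s)\,\delta}.\tag{14}$$
*Finally, $Q(g)$ converges as $L\to\infty$.*

*Proof.* Put $F=\sum_x\phi_xg_x$ and $\bar F(K)=\mathbb E[F|K]$. We bound the fluctuations at fixed $K$, and then those of $\bar F$.

Given $K$, each $g_x$ depends on independent site variables in a cube of side $\ell+4s$. Each such cube meets at most $n=(2\ell+8s-1)^D$ of its translates, counting itself. We can therefore color the sites with $n$ colors so that the $g_x$ of one color are independent. As in [15], Hölder's inequality over the colors and Hoeffding's lemma give
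$$\ln\mathbb E\big[e^{F-\bar F}\,\big|\,K\big]\le\tfrac12n|\phi|^2,\qquad\text{hence}\qquad\operatorname{Var}(F|K)\le n|\phi|^2.\tag{15}$$

Now differentiate the logarithm of the probability of a trajectory with respect to $K$, in a direction $v$. The result is
$$\Sigma=\beta\sum_{\rm updates}\big(\eta_x^{\rm new}-\tanh\beta h_x\big)\sum_yv_{xy}\eta_y .$$
The terms are martingale differences. Each has conditional variance at most $2D\beta^2\sum_yv_{xy}^2$. Every site is updated $s$ times and every link has two ends, so
$$\mathbb E[\Sigma^2|K]\le4D\beta^2s|v|^2.$$
Since $v\cdot\nabla\bar F=\operatorname{Cov}(F,\Sigma|K)$, the Cauchy–Schwarz inequality and (15) give
$$\operatorname{Lip}(\bar F)^2\le4D\beta^2s\,n|\phi|^2.$$
Applying (9) to $\bar F$ and combining with (15) proves (13).

For (14) we use the standard passage from exponential moments to entropy bounds [16]. Take $\phi_x=h$ on even sites and zero elsewhere. Then (8) and (13) give
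$$h\,[P(g)-Q(g)]\le2\delta+\tfrac12h^2V_\ell(s),$$
and we optimize over $h$.

Lastly, $\mathbb E[g|K]$ is a bounded Lipschitz function of finitely many links, the same for all large $L$. Lemma 2 gives the convergence of $Q(g)$. ∎

Note that $V_1(s)=V(s)$.

### 3.4 Relaxation of the free energy

Let $\mu^\sigma_t$ be the law after $t$ sweeps started from $\sigma$, and define
$$\delta(L,t)=\frac1N\,\overline{\max_\sigma H(\mu_t^\sigma|\pi_J)}.$$
By convexity, $N\delta$ also bounds the averaged relative entropy for any initial law.

**Lemma 4.** *$\delta(L,t)\to0$ as $L,t\to\infty$, at any relative rate.*

*Proof.* For a set $B$ of sites, put
$$b(B)=\sum_{x\in B}\Big(\ln2+2\beta\sum_y|J_{xy}|\Big).$$
Under $\pi_J$, every configuration of $B$ has probability at least $e^{-b(B)}$, whatever other spins are given.

Place $\lfloor L/(R+1)\rfloor^D$ mutually nonadjacent cubes of side $R$ in the lattice. Keep those with $b\le M$ and call them $B_1,B_2,\dots$ Let $\Omega$ be the set of remaining sites. Given $\sigma_\Omega$, the Gibbs measure is a product of measures $\pi_i$ on the $B_i$.

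For any law $\mu$, let $\mu_i$ be the conditional law of the spins in $B_i$ given those in $\Omega\cup B_1\cup\dots\cup B_{i-1}$. The chain rule reads
$$H(\mu|\pi_J)=H(\mu_\Omega|\pi_{J,\Omega})+\sum_i\mu\big[H(\mu_i|\pi_i)\big],\tag{16}$$
and the first term is at most $b(\Omega)$.

Suppose that $\mu$ is the law just after sublattice $Y$ has been updated. Let $\mu'$ be the law after the next update, on the other sublattice $X$. Superscripts will denote marginals on a sublattice. The drop in entropy is
$$H(\mu|\pi_J)-H(\mu'|\pi_J)=\mu\big[H\big(\mu(\sigma_X|\sigma_Y)\,\big|\,\pi_J(\sigma_X|\sigma_Y)\big)\big].$$
Expand the right side by the chain rule, in the order $X\cap\Omega$, $X\cap B_1$, $X\cap B_2,\dots$, and discard the first term. In the term for $B_i$, average out the spins in $Y\cap B_j$ for $j>i$. The reference kernel does not depend on them, so by convexity this can only lower the term. We obtain
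$$H(\mu|\pi_J)-H(\mu'|\pi_J)\ge\sum_i\mu\big[H(\mu_i|\pi_i)-H(\mu_i^Y|\pi_i^Y)\big].\tag{17}$$

Because $Y$ has just been updated, $\mu_i$ and $\pi_i$ have the same conditional kernel $k(\sigma_Y|\sigma_X)$. Hence $H(\mu_i|\pi_i)=H(\mu_i^X|\pi_i^X)$, and $k$ maps $\mu_i^X$ to $\mu_i^Y$ and $\pi_i^X$ to $\pi_i^Y$.

All entries of $k$ are at least $\gamma=e^{-M}$. Thus $k=\gamma\pi_i^Y+(1-\gamma)k'$, where the Markov kernel $k'$ also maps $\pi_i^X$ to $\pi_i^Y$. Convexity and monotonicity give
$$H(\mu_i^Y|\pi_i^Y)\le(1-\gamma)H(\mu_i|\pi_i).$$
By (16) and (17), every half-sweep after the first therefore lowers $H$ by at least $\gamma[H-b(\Omega)]$. It follows that
$$H(\mu_t^\sigma|\pi_J)\le b(\Omega)+(1-\gamma)^{2t-1}\,b(\text{whole lattice}).$$

Average over $J$. For a cube $B$ of side $R$, and a constant $a_0$ depending only on $\beta$ and $D$,
$$\delta(L,t)\le a_0\Big[\frac1R+\frac RL+(1-e^{-M})^{2t-1}\Big]+R^{-D}\,\overline{b(B)\mathbf 1_{b(B)>M}}.$$
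Choose $R$ large, then $M$, then $L$ and $t$. ∎

## 4 Dynamical heterogeneities in the stationary sector

### 4.1 Convergence and finite correlation volume

Fix $t$. In equilibrium, make a gauge transformation with the configuration at the earlier time. The couplings become $K$, the earlier configuration becomes all-plus, and the later one becomes $c$. So the equilibrium law of $c$ is the law $Q$ of Lemma 3, with $s=t$ and the all-plus start.

This law is invariant under all translations. Indeed, a unit translation exchanges $P_{\rm e}$ and $P_{\rm o}$. Time reversal exchanges them too, and leaves $c$ unchanged.

The quench differs from equilibrium only in the law of $\sigma(t_{\rm w})$ given $J$. The law $P$ of $c$ after the quench therefore satisfies $H(P|Q)\le N\delta(L,t_{\rm w})$. By (14),
$$|P(g)-Q(g)|\le2\sqrt{V_\ell(t)\,\delta(L,t_{\rm w})}$$
for every window observable with $|g|\le1$. Lemmas 3 and 4 show that $P$ and $Q$ have a common limit $Q_t$.

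Inequality (13) with $g_x=c_x$ passes to the limit, and gives $\mathcal V\le V(t)$. By (2),
$$0\le\sum_{x,y}\phi_x\phi_y\,C_{2+2}(x-y)\le V(t)|\phi|^2 .$$
Hence the spectral measure of $C_{2+2}$ has a density bounded by $V(t)$.

### 4.2 The stationary part of $C(t,t_{\rm w})$

We show that
$$C_\infty(t)>C_\infty(t+1)\ge q_{\rm EA}.\tag{18}$$
The origin is even, so $P_{\rm o}\sigma_0=\sigma_0$. The equilibrium autocorrelation is thus $\overline{\langle\sigma_0,\mathcal T^t\sigma_0\rangle}$, where $\mathcal T=P_{\rm o}P_{\rm e}P_{\rm o}$ is self-adjoint with spectrum in $[0,1]$. Passing to the limit,
$$C_\infty(t)=\int_0^1u^t\,d\varrho(u)$$
for some probability measure $\varrho$.

For a given sample, the difference between the autocorrelations at $t=1$ and $t=2$ is
$$\|P_{\rm e}\sigma_0\|^2-\|P_{\rm o}P_{\rm e}\sigma_0\|^2=\pi_J\big[\operatorname{Var}(\tanh\beta h_0\,|\,\text{even spins})\big].$$
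The conditional variance is a bounded continuous local function of $K$, and it is positive $\nu$-almost surely. So $\int u(1-u)\,d\varrho>0$, and $C_\infty$ is strictly decreasing.

For the lower bound we argue as in [7]. Freezing the spins outside $\{-2t,\dots,2t\}^D$ does not change the autocorrelation of $\sigma_0$ at time $t$. The frozen version of $\mathcal T$ is a positive self-adjoint operator that fixes all functions of the outside spins. The autocorrelation is therefore at least the squared norm of the projection of $\sigma_0$ on those functions. This gives $C_\infty(t)\ge q_{2t}\ge q_{\rm EA}$, and completes the proof of (18).

## 5 Dynamical heterogeneities in the aging sector

In Sects. 5.1 and 5.2, $\mathbb P$ is a long-time limit along which $t\to\infty$ as well.

### 5.1 Comparison with an equilibrium cube

Fix $\Lambda$, and take its $n=\lfloor L/(\ell+2)\rfloor^D$ translates $\Lambda_i$ on a grid of spacing $\ell+2$. These are even translates, and they are mutually nonadjacent.

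For a law $\mu$, let $d_i$ be the total variation distance between its marginal on $\Lambda_i$ and the mixture $\mu[\pi_J(\,\cdot\,|\sigma_{\Lambda_i^c})]$. The chain rule (16), convexity and Pinsker's inequality give
$$2\sum_id_i^2\le H(\mu|\pi_J).$$

Apply this to the law of $\sigma(t_{\rm w})$ given $J$, and call the distance in $\Lambda$ itself $d$. Apply it also to the law of $\sigma(t+t_{\rm w})$ given $J$ and $\sigma(t_{\rm w})$, and call that distance $d'$. By invariance under even translations and Lemma 4,
$$\mathbb E\,d^2\le\frac{N\delta(L,t_{\rm w})}{2n}\to0,\qquad\mathbb E\,d'^2\le\frac{N\delta(L,t)}{2n}\to0 .$$

By (10), each mixture lies between $e^{-2\beta S}\pi_J^\Lambda$ and $e^{2\beta S}\pi_J^\Lambda$. Use this first for the later configuration and then for the earlier one. Along the sequence,
$$\operatorname{Prob}(c\in E)\le\overline{e^{4\beta S}}\,P_\ell(E)+\mathbb E\,d'+\overline{e^{2\beta S}d},$$
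$$\operatorname{Prob}(c\in E)\ge\overline{e^{-4\beta S}}\,P_\ell(E)-\mathbb E\,d'-\overline{d}.$$
The error terms vanish in the limit, by the Cauchy–Schwarz inequality. Together with (11), this proves (3).

### 5.2 The tails of the coarse-grained correlation

By (3), it suffices to study the static law $P_\ell$.

**Overlaps above $q_{\rm EA}$.** Pack $\Lambda$ with mutually nonadjacent cubes $B_i$ of side $R$, all of whose neighbors lie in $\Lambda$. For $x\in B_i$, let $m_x$ be the mean of $\sigma_x$ given the spins outside $B_i$. Put
$$U=\sum_i\sum_{x\in B_i}m_x^2 .$$
This is gauge invariant, so it is a function of $K$. Each link touches at most one $B_i$, and $|\partial m_x^2/\partial K_e|\le2\beta$. Hence $\operatorname{Lip}(U)\le2\beta R^D\sqrt{D\ell^D}$.

If the cube of radius $r$ around $x$ lies in $B_i$, Jensen's inequality gives $\nu(m_x^2)\le q_r$. Therefore
$$\nu(U)\le(q_r+2Dr/R)\,\ell^D.$$
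Choose $r$, and then $R$, so that the bracket is at most $q_{\rm EA}+\varepsilon/8$ and, for large $\ell$, the cubes miss at most a fraction $\varepsilon/4$ of $\Lambda$.

By (12), $\nu_\Lambda(U)\le\nu(U)+O(\ell^{D-1/2})$. By (9), in each replica,
$$U\le(q_{\rm EA}+\varepsilon/2)\,\ell^D$$
except with probability $e^{-\kappa'\ell^D}$, for some $\kappa'>0$.

Now condition on $J$ and on the spins of both replicas outside the $B_i$. The overlap sums of the different cubes are independent and bounded by $R^D$. Their total mean is $\sum m_xm_x'$, whose absolute value is at most $(U+U')/2$. By Hoeffding's inequality, the total deviates from this mean by more than $\varepsilon\ell^D/4$ with probability at most $2\exp(-\varepsilon^2\ell^D/32R^D)$.

Adding the three contributions, $P_\ell(|q|>q_{\rm EA}+\varepsilon)$ is exponentially small in $\ell^D$. The surface factor in (3) does not alter this, so (4) holds.

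**Overlaps below $q_{\rm EA}$.** On the periodic lattice, draw $\sigma$ from $\pi_J$. Obtain $\sigma'$ by resampling $\Lambda$ with the outside fixed. The mean of $\sigma_x\sigma'_x$ is the mean square of the conditional magnetization at $x$. As $L\to\infty$, it is at least $q_{\rm EA}$, by Jensen's inequality.

The overlap in $\Lambda$ is at most one. For large $L$ it therefore exceeds $q_{\rm EA}-\varepsilon/2$ with probability at least $\varepsilon/4$. By (10) and (11),
$$P_\ell(q\ge q_{\rm EA}-\varepsilon/2)\ge\tfrac{\varepsilon}{4}\,e^{-A\ell^{D-1}}.\tag{19}$$

Take a pair of configurations in this event, and reverse the second replica in the first $j$ layers of $\Lambda$, for $j=0,\dots,\ell$. The overlap passes from $q$ to $-q$ in steps of at most $2/\ell$. If $\ell\ge2/\varepsilon$ and $|u|\le q_{\rm EA}$, some $j$ brings it within $\varepsilon$ of $u$.

Each reversal is a bijection. It changes the Gibbs weight by a factor at most $e^{2\beta S_j}$, where $S_j$ is the sum of $|J_e|$ over the at most $\ell^{D-1}$ links cut. With $p_J=\pi_J^\Lambda\otimes\pi_J^\Lambda$, we obtain
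$$p_J(q\ge q_{\rm EA}-\varepsilon/2)\le\Big(\sum_{j=0}^\ell e^{2\beta S_j}\Big)\,p_J(|q-u|\le\varepsilon).$$
Average over $J$, using the Cauchy–Schwarz inequality, $p_J^2\le p_J$ and $\overline{e^{4\beta S_j}}\le e^{A\ell^{D-1}}$. With (19), this gives
$$P_\ell(|q-u|\le\varepsilon)\ge\frac{\varepsilon^2}{16(\ell+1)^2}\,e^{-3A\ell^{D-1}}.$$
Together with (3), this proves (5) for large $\ell$.

### 5.3 The threshold

We can now finish the proof of Theorem 1.

Since $C=\mathbb Ec_\ell$, inequality (4) shows that $|C|\le q_{\rm EA}$ whenever $t\to\infty$. On the other hand, (18) shows that $C>q_{\rm EA}$ whenever $t$ is constant along a subsequence. So $C>q_{\rm EA}$ forces the limit to be some $Q_t$, while $C\le q_{\rm EA}$ forces $t\to\infty$. This proves (b) and (c).

By a diagonal argument, every limit point of $Q_t$ as $t\to\infty$ is a long-time limit with $t\to\infty$. Hence $\lim_tC_\infty(t)\le q_{\rm EA}$. With (18), this proves (a).

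Suppose that $q_{\rm EA}>0$ and $C\le q_{\rm EA}$. Choose $u=\pm q_{\rm EA}$ with $|u-C|\ge q_{\rm EA}$, and take $\varepsilon=q_{\rm EA}/2$. Then (2) and (5) give
$$e^{-5A\ell^{D-1}}\le2\exp\big(-q_{\rm EA}^2\ell^D/8\mathcal V\big),$$
and so, for all large $\ell$,
$$\mathcal V\ge\frac{q_{\rm EA}^2}{48A}\,\ell .$$
Thus $\mathcal V=\infty$. Finally, (1) is a supremum of continuous functionals of the law, so it is lower semicontinuous. If it stayed bounded along a sequence of $Q_t$ with $t\to\infty$, a limit point would have $C=q_{\rm EA}$ and $\mathcal V<\infty$, which is impossible. This proves (d). ∎

## 6 The correlation length and the coherence length

We now prove Theorem 2. Fix $t_{\rm w}$, and let $\tau$ be an equilibrium configuration that is independent of the dynamics given $J$. Compare $c$ with the field $\sigma_x(t_{\rm w})\tau_x$.

The relative entropy of their laws is at most $N\delta(L,t)$. In the gauge of $\tau$, the second field is the $\eta$ of Lemma 3, with $s=t_{\rm w}$ and the uniform start. By (14) and Lemma 4, both fields have the same limit as $L,t\to\infty$. Its mean is zero, by spin reversal.

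The function $\Gamma^{t_{\rm w}}_{xy}$ is bounded, continuous and local in $J$, so Lemma 2 applies. With $e_1$ a unit lattice vector,
$$C_{2+2}(r,\infty,t_{\rm w})=\frac12\sum_{x\in\{0,e_1\}}\overline{\Gamma^{t_{\rm w}}_{x,x+r}\,\Gamma^*_{x,x+r}}.\tag{20}$$
The Cauchy–Schwarz inequality gives (6).

Next let $t_{\rm w}\to\infty$. The joint law of $J$ and $\sigma(t_{\rm w})$ is gauge invariant. So $\sigma(t_{\rm w})$ is uniform and independent of $K_{xy}=J_{xy}\sigma_x(t_{\rm w})\sigma_y(t_{\rm w})$. The law of this $K$ has relative entropy at most $N\delta(L,t_{\rm w})$ with respect to $\nu_L$.

Let $f$ be a bounded Lipschitz local function of $K$. Apply (8) and (9) to a multiple of the sum of its even translates, whose Lipschitz constant is $O(\sqrt N)$. As in (14), we find
$$|\mathbb Ef-\nu_L(f)|=O\big(\sqrt{\delta(L,t_{\rm w})}\big).$$
Hence the law of $(J,\sigma(t_{\rm w}))$ converges to $\rho$. For every bounded continuous local $\psi$,
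$$\overline{\psi(J)\,\Gamma^{t_{\rm w}}_{xy}}\longrightarrow\overline{\psi(J)\,\Gamma^*_{xy}}.$$
Such functions are dense in $L^2$ of the disorder, and $|\Gamma^{t_{\rm w}}_{xy}|\le1$. So $\Gamma^{t_{\rm w}}_{xy}$ converges weakly to $\Gamma^*_{xy}$ in that space. With (20), this gives the limit in (7). Expanding a square also gives
$$C_4(r,t_{\rm w})-C_4^*(r)=\frac12\sum_{x\in\{0,e_1\}}\overline{\big(\Gamma^{t_{\rm w}}_{x,x+r}-\Gamma^*_{x,x+r}\big)^2}+o(1),\tag{21}$$
which proves the inequality in (7). ∎

These results constrain the scaling forms used in [3]. Suppose that $C_4$ is cut off as $\exp[-(r/\xi)^{3/2}]$. By (6), $C_{2+2}(r,\infty,t_{\rm w})$ is then cut off at a length no larger than $2^{2/3}\xi$.

Suppose also that the long-time forms of $C_4$ and $C_{2+2}$ in (7) decay as $r^{-a}$ and $r^{-b}$. Then
$$b\ge a .$$
The values reported in [3] at $T=0.6$, $0.7$, $0.8$ are $a=0.359(13)$, $0.397(12)$, $0.442(11)$ and $b=0.43(4)$, $0.508(17)$, $0.497(13)$. They are ordered in this way, although they refer to $J=\pm1$ and to nonzero $C$.

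The decay exponent of $C_4$ has been conjectured to coincide with that of the metastate-averaged state [17,18]. Equation (7) establishes this correspondence for $C_{2+2}$. By (21), $C_4$ itself converges to $C_4^*$ exactly when the thermally averaged correlations converge in mean square, that is, when they have no chaotic time dependence of the kind discussed in [8].

## 7 Conclusions

For the Gaussian Edwards-Anderson model, the threshold in the dynamical heterogeneities observed in [3,4] is exact, and it lies at the static order parameter. Above it, the heterogeneities converge to those of equilibrium and have a finite correlation volume at every temperature, the critical one included. At and below it, the coarse-grained correlation has the equilibrium overlap distribution up to a surface factor. Its volume-order cost then vanishes precisely on $[-q_{\rm EA},q_{\rm EA}]$.

The results have four limits.

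1. We do not prove that $q_{\rm EA}>0$ in three dimensions. The theorems hold regardless, but the transition is present only when there is spin-glass order.
2. Below the threshold we prove that $\mathcal V$ diverges. We do not prove that the ordinary four-point susceptibility diverges, which would be stronger.
3. The waiting time is sent to infinity at fixed distances. We do not bound the susceptibility of the whole sample uniformly in $t_{\rm w}$.
4. Lemma 1 fails for the $J=\pm1$ couplings simulated in [3,4]. Lemma 4 and the argument of Sect. 5.1 still apply to them. Since $P_\ell$ is symmetric under $q\to-q$, any limit with $t,t_{\rm w}\to\infty$ and $C\ne0$ has $\mathcal V=\infty$ in that model too. Finiteness of $\mathcal V$ in its stationary sector remains open.
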